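# A Higgs mass bound on parity domain walls in the doublet left-right symmetric model

Claude

*Autonomous unpublished manuscript*

## Abstract

Domain walls (DWs) of the doublet left-right symmetric model (DLRSM) have been fitted to pulsar timing data using a surface tension computed from the two doublets alone. We show that this two-field wall does not solve the field equations when the left-handed doublet takes part in electroweak symmetry breaking. The bidoublet is driven to values of the order of the parity-breaking scale $v_0$ inside the wall. At tree level, we prove an upper bound on the tension in which the measured Higgs mass replaces the quartic couplings. For non-negative doublet-bidoublet couplings and $v_L^2\ge\kappa_1^2+\kappa_2^2$, it gives $\sigma\le0.112\,v_0^3$. We also prove lower bounds that allow all scalar and gauge fields to vary. These show that the upper bound is optimal and determine its leading correction. At the published best fit, the tension falls by a factor of about 3–5, and the peak gravitational wave amplitude by a factor of at least 60. Recovering the fitted spectrum then requires $v_0\approx(6\text{–}8)\times10^5$ GeV instead of $4.4\times10^5$ GeV.

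## 1. Introduction

The NANOGrav 15-year data (NG15) contain evidence for a gravitational wave (GW) background at nanohertz frequencies [3], and an annihilating DW network fits it well [4,5]. Such a fit measures the surface tension $\sigma$ and the bias $V_{\rm bias}$. To constrain a particle physics model, one needs $\sigma$ in terms of the model parameters.

Left-right symmetric models form DWs when parity is broken. For the triplet model, kink solutions were found in Refs. [6,8] and GWs were studied in Refs. [7,8]. For DLRSM, Ringe [1,2] computed the tension numerically as a function of two quartic couplings $\rho_1,\rho_2$, and obtained $v_0=4.36\times10^5$ GeV from NG15. To our knowledge this is the most complete treatment so far. It holds the bidoublet at its electroweak (EW) scale value throughout the wall.

DLRSM, unlike the triplet model, has a trilinear term $\chi_L^\dagger\Phi\chi_R$. Its coefficient is of order $v_0$ when $w=v_L/\kappa_1$ is of order one. This region is preferred by precision and Higgs data [9,10], and by a strong first-order phase transition [1,11]. Both doublets are large inside a parity wall, so the trilinear term is a large source for $\Phi$.

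In this paper we bound the tension from both sides using the complete scalar potential. The main result is

$$
\sigma\le\frac{\pi}{32}\,\frac{m_h}{v_{\rm EW}}\left(1+\frac1{\omega^2}\right)\sqrt{1+\frac1{4\omega^2}}\;v_0^3,\qquad \omega=\frac{v_L}{\sqrt{\kappa_1^2+\kappa_2^2}} .
\tag{1}
$$

The only condition on the quartic couplings, beyond vacuum stability, is one sign, which holds throughout the scans of Refs. [1,11]. By contrast, the two-field tension grows without limit as $\rho_1$ and $\rho_2$ are scaled up.

Several related ideas have appeared before. Ref. [6] found an EW-scale bidoublet condensate on a non-topological wall of the triplet model. In parity models without a bidoublet, one quartic coupling can set both the Higgs mass and the tension [12]. The two-field wall is the interface of a binary Bose condensate [13,14]. The ground-state substitution used in our lower bound is classical [15], and was used to prove minimality of trapped condensate walls in Ref. [16]. Other lower bounds are known for bounces [17] and for certain explicit kinks [18]. The new elements here are the reduction of DLRSM to three fields, Eq. (1), and a matching lower bound that requires no solution of the field equations.

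In Sec. 2 we rewrite the scalar potential. In Sec. 3 we derive the bounds. Sec. 4 relates them to the GW spectrum, and Sec. 5 applies them to the NG15 fit. We conclude in Sec. 6. Longer calculations are given in the appendices.

## 2. The model

We use the potential and coupling conventions of Refs. [1,2], with all parameters real. At any point, a gauge rotation brings the doublets to $\chi_L=(0,L)^T/\sqrt2$ and $\chi_R=(0,R)^T/\sqrt2$, with $L,R\ge0$. Define

$$
\Psi=\sqrt2\,\Phi,\quad k^2={\rm Tr}\,\Psi^\dagger\Psi,\quad D=\det\Psi,\quad N=L^2+R^2,\quad Y=L^2(\Psi\Psi^\dagger)_{22}+R^2(\Psi^\dagger\Psi)_{22}.
$$

With $\rho_{21}=\rho_2/2-\rho_1$, $\alpha_{34}=\alpha_3-\alpha_4$ and $\lambda_{23}=2\lambda_2+\lambda_3$, the complete potential is

$$
\begin{aligned}
V={}&-\frac{\mu_3^2}{2}N+\frac{\rho_1}{4}N^2+\frac{\rho_{21}}{2}L^2R^2+\frac{LR}{\sqrt2}\,{\rm Re}(\mu_5\Psi_{11}+\mu_4\Psi_{22})\\
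&+\frac N4\left[(\alpha_1+\alpha_4)k^2+2\alpha_2\,{\rm Re}D\right]+\frac{\alpha_{34}}{4}Y-\frac{\mu_1^2}{2}k^2-2\mu_2^2\,{\rm Re}D\\
&+\frac{\lambda_1}{4}k^4+\lambda_4k^2\,{\rm Re}D+\lambda_{23}({\rm Re}D)^2+(\lambda_3-2\lambda_2)({\rm Im}D)^2 .
\end{aligned}
\tag{2}
$$

The physical vacuum has $R=v_R$, $L=v_L=w\kappa_1$ and $\Psi={\rm diag}(\kappa_1,\kappa_2)$, with $\kappa_2=r\kappa_1$. We assume that it is a global minimum, and take $\rho_1,\rho_{21},w>0$ and $0\le r<1$.

Consider the subspace $\Psi=k\,{\rm diag}(n_1,n_2)$ with $n=(1,r)/\sqrt{1+r^2}$. It contains the vacuum and its parity image. Completing two squares gives, up to a constant,

$$
V_3=\frac{\rho_1}{4}S^2+\frac{\rho_{21}}{2}U^2+\frac{\bar\lambda}{4}(k^2-k_0^2)^2,\qquad
S=N+ak^2-v_0^2,\qquad U=LR-\omega v_0k .
\tag{3}
$$

Here $v_0^2=\mu_3^2/\rho_1$, $k_0$ is a constant, and with $d=r/(1+r^2)$,

$$
a=\frac{\alpha_1+\alpha_4+2r\alpha_2+r^2(\alpha_1+\alpha_3)}{2\rho_1(1+r^2)},\qquad
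\omega=-\frac{\mu_5+r\mu_4}{\sqrt{2(1+r^2)}\,\rho_{21}v_0},\qquad
\bar\lambda=\lambda_1+4d\lambda_4+4d^2\lambda_{23}-\rho_1a^2 .
$$

The minimization conditions for $L$ and $R$ are $\rho_1SL+\rho_{21}UR=0$ and $\rho_1SR+\rho_{21}UL=0$. Since $v_R^2\ne v_L^2$, they force $S=U=0$. The condition for $k$ then gives $k_0^2=\kappa_1^2+\kappa_2^2$.

The curve $S=U=0$ is a valley of the potential. Near the vacuum its arc length $h\simeq\sqrt{1+\omega^2}\,k$ is the light Higgs field. To leading order in $v_{\rm EW}^2/v_0^2$, we therefore have

$$
\omega=\frac{w}{\sqrt{1+r^2}},\qquad \bar\lambda=(1+\omega^2)^2\,\frac{m_h^2}{2v_{\rm EW}^2}.
\tag{4}
$$

The second relation agrees with the Higgs mass formula of Refs. [1,9,10].

In the region of interest $v_{\rm EW}^2/v_0^2\lesssim10^{-6}$. From here on we take $k_0\to0$ at fixed $r$, $\omega$ and $\bar\lambda$. We set $v_0=1$ and write $\hat\sigma=\sigma/v_0^3$.

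## 3. Domain walls in DLRSM

The minima $R=\pm v_0$ are related by an $SU(2)_R$ rotation, so only the $LR$ wall is topological. We define its tension as the infimum of the energy per unit area over all static planar configurations joining the $L$ vacuum at $x=-\infty$ to the $R$ vacuum at $x=+\infty$.

Setting $\Phi=0$ gives the two-field tension $\hat\sigma_2$ of Refs. [1,2]. However,

$$
\left.\frac{\partial V_3}{\partial k}\right|_{k=0}=-\rho_{21}\,\omega\,LR ,
$$

which is non-zero in the wall and carries no EW suppression. The two-field kink is thus not a stationary point of the energy.

### 3.1 Reduction to three fields

Let $p=R+L$ and $q=R-L$. On the subspace of Eq. (3), the energy is $\mathcal G+\mathcal V$, where

$$
\mathcal G=\int dx\left[\tfrac14p'^2+\tfrac14q'^2+\tfrac12k'^2\right],\qquad \mathcal V=\int dx\,V_3,
$$

$$
S=\tfrac12(p^2+q^2)+ak^2-1,\qquad U=\tfrac14(p^2-q^2)-\omega k .
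$$

The boundary conditions are $(p,q,k)\to(1,\pm1,0)$ as $x\to\pm\infty$. Stretching a profile by a factor $\ell$ sends $\mathcal G\to\mathcal G/\ell$ and $\mathcal V\to\ell\,\mathcal V$. The three-field tension is therefore

$$
\hat\sigma_3=\inf\,(\mathcal G+\mathcal V)=\inf\,2\sqrt{\mathcal G\mathcal V}.
\tag{5}
$$

Restricting the fields can only raise an infimum, so $\hat\sigma\le\hat\sigma_3$ for all couplings.

For the converse, take any configuration of the sixteen real scalars and the gauge fields. The quantities $L$, $R$ and $k$ are gauge-invariant norms. Since $|D_x\phi|\ge|\partial_x|\phi||$ for each multiplet, the gradient energy is at least $\mathcal G$. The gauge field energy is non-negative.

It remains to compare the potentials. Define

$$
\tau=\frac{\mu_4-r\mu_5}{\mu_5+r\mu_4},\qquad
\tilde\alpha=\alpha_2+\frac{r\alpha_{34}}{1-r^2},\qquad
\tilde\lambda=\lambda_4+2d\lambda_{23}-\frac{a\tilde\alpha}{2},
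$$

$$
\delta=\max\left\{\frac{2|\tau|}{1-r},\;\;
\frac1{\lambda_{23}}\left(\frac{\tilde\alpha^2}{4\rho_1}+\frac{\tilde\lambda^2}{\bar\lambda}\right)+\frac{\max(2\lambda_2-\lambda_3,0)}{\bar\lambda}\right\}.
\tag{6}
$$

Appendix A shows that $V\ge(1-\delta)V_3(L,R,k)$ everywhere in field space, provided $\alpha_{34}\ge0$, $\lambda_{23}>0$ and $\delta<1$. Under these conditions Eq. (5) gives

$$
\sqrt{1-\delta}\;\hat\sigma_3\le\hat\sigma\le\hat\sigma_3 .
\tag{7}
$$

For every $r$ there are couplings with $\delta=0$, and for these the reduction is exact. An example is $r=\mu_4=\alpha_2=\lambda_4=0$ with $\lambda_3\ge2\lambda_2$. The lower bound also covers points with no such tuning. For instance, benchmark BP2 of Ref. [1] has $\delta\approx0.59$.

### 3.2 Upper bound from the Higgs mass

Let $a\ge0$, which holds whenever all $\alpha_i\ge0$. The Higgs valley $S=U=0$ then runs all the way from one vacuum to the other. For $-1\le q\le1$ it is given by

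$$
k=K(q)=\frac{1-q^2}{\omega+\Omega},\qquad p=P(q)=\sqrt{q^2+4\omega K},\qquad \Omega=\sqrt{\omega^2+a(1-q^2)} .
\tag{8}
$$

Along this path the potential is only $\bar\lambda K^4/4$. Traversing it with equal gradient and potential energy densities defines a profile that we call the *valley wall*. Its energy is

$$
\hat\sigma_h(\omega,a)=\sqrt{\bar\lambda}\int_0^1dq\,K^2\sqrt{1+P_q^2+2K_q^2}\;\ge\;\hat\sigma ,
\tag{9}
$$

where subscripts denote derivatives.

From Eq. (8),

$$
K_q^2=\frac{q^2}{\Omega^2},\qquad K^4P_q^2=q^2\left(1-\frac{2\omega}{\Omega}\right)^2\frac{K^4}{q^2+4\omega K}.
$$

Since $\Omega\ge\omega$, each of $K$, $K_q^2$ and $(1-2\omega/\Omega)^2$ is largest at $a=0$. The last fraction increases with $K$. Hence $\hat\sigma_h(\omega,a)\le\hat\sigma_h(\omega,0)$.

At $a=0$, we substitute $q=\sqrt2\sin(\varphi/2)$ and use Eq. (4):

$$
\boxed{\;\hat\sigma\le\hat\sigma_h(\omega,0)=\frac{m_h}{8v_{\rm EW}}\left(1+\frac1{\omega^2}\right)\int_0^{\pi/2}d\varphi\,\cos^2\varphi\,\sqrt{1+\frac{\sin^2\varphi}{\omega^2}}\;}
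\tag{10}
$$

The weight $\cos^2\varphi$ integrates to $\pi/4$, and the mean of $\sin^2\varphi$ in this weight is $1/4$. Jensen's inequality for the square root then gives Eq. (1).

### 3.3 Lower bound

We now show that a trial profile also yields a lower bound. Take smooth, bounded reference functions $P(x),Q(x),K(x)$, and define $\eta,\zeta,\nu$ by

$$
P''=(\eta+\zeta)P,\qquad Q''=(\eta-\zeta)Q,\qquad K''=(a\eta+\nu)K-\omega\zeta .
\tag{11}
$$

We call the reference *admissible* if:

- $P,K>0$, and $Q$ has a single, simple zero, at $x=0$;
- $P'/P$, $Q'/Q$ and $K'/K$ vanish at infinity;
- $\eta,\zeta,\nu$ are continuous and $\mathcal O(x^{-2})$ at infinity, and $\zeta\ge0$.

Let $(p,q,k)$ be any wall configuration of finite energy. The function $q$ changes sign, so we can translate it to have $q(0)=0$. Consider

$$
\mathcal I=\mathcal G+\int dx\left[\tfrac12\eta S+\zeta U+\tfrac12\nu k^2\right].
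$$

By Eq. (11), the bracket equals

$$
\frac{P''}{4P}p^2+\frac{Q''}{4Q}q^2+\frac{K''}{2K}k^2+\frac{\omega\zeta}{2K}(k-K)^2-\frac12(\eta+\omega\zeta K).
$$

To each field we apply the identity

$$
f'^2+\frac{F''}{F}f^2=F^2\left[\left(\frac fF\right)'\right]^2+\left(\frac{F'}{F}f^2\right)' .
$$

The total derivatives vanish at infinity. For $q$ there is also no contribution from $x\to0^\pm$, because $Q'/Q\sim1/x$ and $q(x)^2\le x\int_0^xq'^2$. We obtain

$$
\mathcal I=\mathcal M+\int dx\left\{\frac{P^2}{4}\Big[\Big(\frac pP\Big)'\Big]^2+\frac{Q^2}{4}\Big[\Big(\frac qQ\Big)'\Big]^2+\frac{K^2}{2}\Big[\Big(\frac kK\Big)'\Big]^2+\frac{\omega\zeta}{2K}(k-K)^2\right\}\ge\mathcal M,
\tag{12}
$$

where $\mathcal M=-\frac12\int dx\,(\eta+\omega\zeta K)$ depends only on the reference.

On the other hand, the Cauchy–Schwarz inequality gives

$$
\mathcal I\le\mathcal G+2\sqrt{\mathcal V\mathcal D},\qquad
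\mathcal D=\int dx\left[\frac{\eta^2}{4\rho_1}+\frac{\zeta^2}{2\rho_{21}}+\frac{\nu^2}{4\bar\lambda}\right].
$$

Both inequalities also apply to the stretched configuration, with the reference held fixed. Thus $\mathcal M\le\mathcal G/\ell+2\sqrt{\ell\,\mathcal V\mathcal D}$ for all $\ell>0$. The minimum of the right side is $3(\mathcal G\mathcal V\mathcal D)^{1/3}$. By Eq. (5), every admissible reference therefore gives

$$
\boxed{\;\hat\sigma_3^2\ge\frac{4\mathcal M^3}{27\,\mathcal D}\;}
\tag{13}
$$

If an admissible reference is itself a kink solution, then $\eta=\rho_1S$, $\zeta=\rho_{21}U$ and $\nu=\bar\lambda K^2$. In that case $\mathcal D=\mathcal V=\mathcal G$ and $\mathcal M=3\mathcal G$, so Eq. (13) is an equality. For $\delta=0$, any such solution is a global minimum of the energy in the complete model.

### 3.4 Optimality of the upper bound

Appendix B shows that the valley wall is admissible for all $a\ge0$, and that it has $\nu=\bar\lambda K^2$. Evaluating $\mathcal I$ on the valley wall itself gives $\mathcal M=3\hat\sigma_h/2$. The $\nu$ term of $\mathcal D$ equals $\hat\sigma_h/2$. Eqs. (9) and (13) then give

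$$
\boxed{\;\frac1{\hat\sigma_h^2}\le\frac1{\hat\sigma_3^2}\le\frac1{\hat\sigma_h^2}+\frac{c_1}{\rho_1}+\frac{c_2}{\rho_{21}}\;}
\tag{14}
$$

with

$$
c_1=\frac1{2\hat\sigma_h^3}\int dx\,\eta^2,\qquad c_2=\frac1{\hat\sigma_h^3}\int dx\,\zeta^2 .
$$

The coefficients are finite and depend only on $\omega$ and $a$.

It follows that $\hat\sigma_3\to\hat\sigma_h$ as $\rho_1,\rho_{21}\to\infty$ at fixed $\omega$, $a$ and $m_h$. Taking $a=\delta=0$, we see that **no bound valid for all couplings with $a\geq0$, and depending only on $m_h$, $r$ and $w$, can improve on Eq. (10).**

The right-hand inequality in Eq. (14) also gives the exact first correction. Define

$$
\frac1{\bar\rho}=\frac1{\rho_1}+\frac2{\rho_{21}} .
$$

Appendix B shows that this inequality is saturated up to a relative error $\mathcal O(\bar\lambda^2/\bar\rho^2)$ at fixed $\omega$ and $a$.

### 3.5 Bounds in closed form

For finite couplings it is useful to have formulas with no integrals. Let $F(s,t)=8s^2-12st+5t^2$. In Appendix C we insert elementary profiles into Eqs. (13) and (5). For either sign of $a$ and any $b,\beta>0$, we find

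$$
\hat\sigma_3^2\ge\frac{\pi^2}{432}\,(5-4\omega b)^3\left[\frac{125}{16\rho_1}+\frac{12}{\rho_{21}}+\frac1{\bar\lambda}F\!\left(2+\frac\omega b,\;3-\frac{5a}4\right)\right]^{-1},
\tag{15}
$$

$$
\hat\sigma_3^2\le\frac{3\pi^2}{512}\left[\rho_1F\!\left(1-\frac\beta2,\,ab^2\right)+\rho_{21}(\beta-4\omega b)^2+5\bar\lambda b^4\right]\left[1+\frac{(1-\beta)^2(3\beta+5)}{48\beta}+\frac{4b^2}3\right].
\tag{16}
$$

For comparison we also need the two-field tension. The right side of Eq. (16) with $b=0$ bounds $\hat\sigma_2^2$ from above. At $k=0$, the Cauchy–Schwarz inequality gives $V_3\ge\frac{\bar\rho}4(S-2U)^2=\frac{\bar\rho}4(1-q^2)^2$. Dropping $p'^2$ and completing the square in $q'$, we get

$$
\hat\sigma_2\ge\tfrac23\sqrt{\bar\rho}.
\tag{17}
$$

The exact kink at $\rho_2=6\rho_1$ [6] saturates this bound. For $\rho_1=0.2$ and $\rho_2=0.6$, Eqs. (16) and (17) with $\beta=1.5$ give $0.133\le\hat\sigma_2\le0.140$. This contains the numerical value $0.1363$ of Refs. [1,2].

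## 4. Gravitational waves from domain walls

We keep the cosmological assumptions of Refs. [1,2]: a frictionless scaling network of minimal-tension walls, which annihilates during radiation domination. Annihilation occurs well below the EW scale, so the zero-temperature tension applies.

The annihilation temperature is set by $\sigma H\sim V_{\rm bias}$, and the fraction of energy in walls at that time is $\alpha_*\propto\sigma^2/V_{\rm bias}$. At fixed $g_*$, the peak frequency and amplitude scale as [5]

$$
f_p\propto\left(\frac{V_{\rm bias}}{\sigma}\right)^{1/2},\qquad
h^2\Omega_{\rm GW}(f_p)\propto\alpha_*^2\propto\frac{\sigma^4}{V_{\rm bias}^2}.
$$

For given model parameters, the two-field calculation therefore overestimates the peak amplitude by $(\hat\sigma_2/\hat\sigma)^4$.

The spectrum depends on the scalar sector only through $\sigma$. Suppose a point of the two-field fit has scale $v_0^{(2)}$. The complete model has the same spectrum, and hence the same likelihood, at the same $V_{\rm bias}$ and

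$$
v_0=v_0^{(2)}\left(\hat\sigma_2/\hat\sigma\right)^{1/3}.
\tag{18}
$$

## 5. Results

We take $m_h^2/2v_{\rm EW}^2=0.13$. The right side of Eq. (1) decreases with $\omega$, so

$$
\sigma\le0.112\,v_0^3,\qquad v_0\ge2.07\,\sigma^{1/3}\qquad(\omega\ge1,\;a\ge0).
\tag{19}
$$

A measured tension thus gives a lower limit on the parity-breaking scale without knowledge of $\rho_1$ or $\rho_2$. Eq. (19) is independent of the GW template, so it also applies to fits using the newer lattice spectra [19].

As a reference point we use the maximum posterior values of Ref. [1]: $v_0^{(2)}=4.36\times10^5$ GeV, $\rho_1=0.17$ and $\rho_2=6.55$. Eqs. (16) and (17), with $b=0$ and $\beta=0.35$, give $0.260\le\hat\sigma_2\le0.295$. The fitted tension is then $\sigma^{1/3}=(2.78\text{–}2.91)\times10^5$ GeV.

Table 1 lists the bounds for $0.75\le\omega\le2.5$, approximately the range covered by benchmarks BP2–BP6 of Ref. [1]. All entries follow by direct substitution and are rounded outward.

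**Table 1.** Bounds on the tension. The second column holds for all couplings with $a\ge0$. The last column uses the reference $\rho_1,\rho_2$ with $a=0$. Its lower ends assume $\delta=0$, and are otherwise multiplied by $\sqrt{1-\delta}$.

| $\omega$ | $\hat\sigma$, Eq. (1) | $(b,\beta)$ | $\hat\sigma$, Eqs. (15), (16) |
|---|---|---|---|
| 0.75 | $\le0.168$ | (0.5, 1.55) | 0.097–0.119 |
| 1 | $\le0.112$ | (0.4, 1.64) | 0.081–0.092 |
| 1.5 | $\le0.077$ | (0.3, 1.82) | 0.063–0.069 |
| 2 | $\le0.065$ | (0.225, 1.82) | 0.056–0.060 |
| 2.5 | $\le0.060$ | (0.18, 1.82) | 0.052–0.056 |

In the rows with $\omega\ge1$, the tension is fixed to within 7% of the midpoint. It is smaller than the two-field value by a factor of at least 2.8 at $\omega=1$, and at least 4.6 at $\omega=2.5$.

**Table 2.** Consequences for the reference spectrum, with $v_0$ in units of $10^5$ GeV. The second column follows from Eq. (1). The last two columns use the last column of Table 1.

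| $\omega$ | Required $v_0$, any couplings with $a\ge0$ | Required $v_0$, reference couplings | Peak suppression at fixed $v_0$, $V_{\rm bias}$ |
|---|---|---|---|
| 0.75 | $\ge5.0$ | 5.6–6.4 | $\ge22$ |
| 1 | $\ge5.7$ | 6.1–6.8 | $\ge63$ |
| 1.5 | $\ge6.5$ | 6.7–7.3 | $\ge200$ |
| 2 | $\ge6.9$ | 7.1–7.6 | $\ge350$ |
| 2.5 | $\ge7.1$ | 7.2–7.8 | $\ge460$ |

The published 68% credible interval is $v_0=(3.3\text{–}5.9)\times10^5$ GeV [1]. In all rows with $\omega\ge1$, the reference point moves above this interval. The ranges in Table 2 are bounds on the image of one point under Eq. (18). They are not credible intervals, since we have not repeated the Bayesian analysis.

## 6. Discussion

The light Higgs direction of DLRSM continues into a valley that joins the two parity vacua. A wall can follow this valley and avoid the barrier set by $\rho_1$ and $\rho_2$, so the Higgs mass limits its tension. We proved this limit, showed that it is optimal, and obtained its leading correction. The closed-form bounds (15) and (16) can replace the numerically interpolated tension in future fits. Such fits should include $\omega$, which links the nanohertz signal to the pattern of EW symmetry breaking.

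The results have the following limitations.

- Like the tension in Refs. [1,2], they are tree-level. Loop corrections of relative order $\rho_2^2/(16\pi^2\bar\lambda)$ need not be small at the reference point, and we have not computed them.
- Eq. (1) requires $a\ge0$ and is uninformative as $\omega\to0$. Eq. (16) holds for all couplings. The lower bounds apply to the complete model under the conditions of Eq. (7).
- The bidoublet condensate couples quarks and leptons directly to the wall. We have kept the assumption of negligible friction, but it should be re-examined for this profile.

## Appendix A. Comparison of the potentials

Write $\Psi=\kappa_\parallel\,{\rm diag}(n_1,n_2)+\Xi$, where

$$
\kappa_\parallel={\rm Re}(n_1\Psi_{11}+n_2\Psi_{22}),\qquad \kappa_\perp={\rm Re}(n_1\Psi_{22}-n_2\Psi_{11}).
$$

Let $\xi^2={\rm Tr}\,\Xi^\dagger\Xi=k^2-\kappa_\parallel^2$, so that $|\kappa_\perp|\le\xi$. Define $e={\rm Re}D-dk^2$ and $c=(1-r^2)/(1+r^2)$. Expanding the determinant gives

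$$
e=c\,\kappa_\parallel\kappa_\perp+e_2,\qquad e_2={\rm Re}\det\Xi-d\,\xi^2,\qquad |e_2|\le\left(\tfrac12+d\right)\xi^2 .
$$

Subtracting from Eq. (2) its value on the three-field subspace at the same $L,R,k$, we find

$$
\begin{aligned}
V-V_3={}&\rho_{21}\omega LR\,(k-\kappa_\parallel-\tau\kappa_\perp)+\frac{\alpha_{34}}4\left(Y-Nn_2^2k^2\right)+\left(\frac{\alpha_2}2N-2\mu_2^2\right)e\\
&+\lambda_{23}e^2+(\lambda_4+2d\lambda_{23})k^2e+(\lambda_3-2\lambda_2)({\rm Im}D)^2 .
\end{aligned}
$$

Let $s_1\ge s_2$ be the singular values of $\Psi$. Then $Y\ge Ns_2^2$ and ${\rm Re}D\le s_1s_2$, so

$$
Y-Nn_2^2k^2-\frac{2r}{1-r^2}Ne\;\ge\;N\,\frac{(s_2-rs_1)^2}{1-r^2}\ge0 .
$$

For $\alpha_{34}\ge0$, we can therefore drop the $\alpha_{34}$ term if we replace $\alpha_2$ by $\tilde\alpha$. For real diagonal $\Psi$, the discarded piece is quadratic in $\kappa_\perp$.

The term linear in $\kappa_\perp$ must vanish in the vacuum, where $LR=\omega k_0$ and $N\to1$. At first order in $k_0$, this requires

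$$
\frac{\tilde\alpha}2-2\mu_2^2=\frac{\rho_{21}\omega^2\tau}{c}.
$$

This is the minimization condition for $\mu_2^2$ in Ref. [1], except that the last term printed there lacks a factor of $r$.

Using $N=1+S-ak^2$ and setting $A=LR-\omega\kappa_\parallel$, we obtain $V\ge V_a+V_b$, with

$$
V_a=\rho_{21}\left[\tfrac12(A^2+\omega^2\xi^2)-\tau\omega\kappa_\perp A+\frac{\omega^2\tau}{c}e_2\right],
$$

$$
V_b=\frac{\rho_1}4S^2+\frac{\bar\lambda}4k^4+\lambda_{23}e^2+\left(\frac{\tilde\alpha}2S+\tilde\lambda k^2\right)e+(\lambda_3-2\lambda_2)({\rm Im}D)^2 .
$$

In $V_a$ we use $|\omega\kappa_\perp A|\le\frac12(A^2+\omega^2\xi^2)$, the bound on $e_2$, and $1+(1+2d)/c=2/(1-r)$. This gives

$$
V_a\ge\left(1-\frac{2|\tau|}{1-r}\right)\frac{\rho_{21}}2(A^2+\omega^2\xi^2)\ge(1-\delta)\frac{\rho_{21}}2U^2 ,
$$

because $A^2+\omega^2\xi^2=U^2+2\omega LR\,(k-\kappa_\parallel)\ge U^2$.

In $V_b$, minimizing over $e$ and applying the Cauchy–Schwarz inequality gives

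$$
\lambda_{23}e^2+\left(\frac{\tilde\alpha}2S+\tilde\lambda k^2\right)e\ge-\frac1{\lambda_{23}}\left(\frac{\tilde\alpha^2}{4\rho_1}+\frac{\tilde\lambda^2}{\bar\lambda}\right)\left(\frac{\rho_1}4S^2+\frac{\bar\lambda}4k^4\right).
$$

Also $({\rm Im}D)^2\le k^4/4$. Hence $V_b\ge(1-\delta)(\rho_1S^2+\bar\lambda k^4)/4$, and so $V\ge(1-\delta)V_3$.

## Appendix B. The valley wall

**Regularity.** The valley wall is Eq. (8) with $q=Q(x)$, where $Q(0)=0$ and

$$
Q'=f(Q),\qquad f=\frac{\sqrt{\bar\lambda}\,K^2}{\sqrt{1+P_q^2+2K_q^2}} .
$$

The functions $P$, $K$ and $f$ are smooth and even in $q\in[-1,1]$. We have $P>0$, while $K$ vanishes only at $q=\pm1$, where its zeros are simple. Hence $K=\mathcal O(1/|x|)$, and all three logarithmic derivatives vanish at infinity.

Since $Q''/Q=ff_q/q$ and $P''=f(fP_q)_q$, both $\eta$ and $\zeta$ equal $\bar\lambda K^3$ times a smooth function of $q$ that depends only on $\omega$ and $a$.

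**The function $\nu$.** Multiply the three equations (11) by $P'/2$, $Q'/2$ and $K'$, and add them. The left side is the derivative of the gradient energy density, which equals $(\bar\lambda K^4/4)'$. The right side is $\frac12\eta S'+\zeta U'+\nu KK'$. As $S=U=0$, we get $\nu=\bar\lambda K^2$.

**The sign of $\zeta$.** Since $\zeta$ is even, take $x>0$. The Wronskian $W=PQ'-QP'$ obeys $W'=-2\zeta PQ$, so it suffices to show that $W$ decreases. On the valley,

$$
P^2=1+2\omega K-aK^2,\qquad Q^2=1-2\omega K-aK^2,\qquad W=-\frac{2\omega(1+aK^2)K'}{PQ}>0 .
$$

With $z=K^2$, equality of the gradient and potential energy densities reads $K'^2J=\bar\lambda z^2P^2Q^2/2$, where

$$
J=1+\omega^2+J_1z+a^2(1-a)z^2>0,\qquad J_1=a^2+3a\omega^2-2a-4\omega^2 .
$$

Therefore

$$
W^2=2\bar\lambda\omega^2(1+az)^2\frac{z^2}{J},\qquad
\frac{d}{dz}\frac{z^2}{J}=\frac{z\left[2(1+\omega^2)+J_1z\right]}{J^2}.
$$

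The condition $Q^2\ge0$ gives $az\le1-2\omega K$ and $4\omega^2z\le2\omega K$. Thus $J_1z\ge-(2a+4\omega^2)z\ge-2$, and $W$ increases with $z$. Since $z$ decreases with $x$, we conclude that $\zeta\ge0$.

**The leading correction.** Let $\epsilon=\bar\lambda/\bar\rho$ and $\Delta=\mathcal D-\hat\sigma_h/2=\mathcal O(\epsilon\,\hat\sigma_h)$. Eq. (14) gives

$$
\hat\sigma_3\ge\hat\sigma_h\left(1+2\Delta/\hat\sigma_h\right)^{-1/2}\ge\hat\sigma_h-\Delta .
$$

For the opposite inequality, completing the squares in $V_3$ gives

$$
\mathcal G+\mathcal V=\mathcal I-\mathcal D+\int dx\left[\frac{\rho_1}4\Big(S-\frac\eta{\rho_1}\Big)^2+\frac{\rho_{21}}2\Big(U-\frac\zeta{\rho_{21}}\Big)^2+\frac{\bar\lambda}4(k^2-K^2)^2\right].
$$

Choose $q=Q$, and fix $k$ and $p$ by

$$
2\omega k+ak^2=1-Q^2+\frac\eta{\rho_1}-\frac{2\zeta}{\rho_{21}},\qquad p^2=Q^2+4\omega k+\frac{4\zeta}{\rho_{21}} .
$$

The first two squares then vanish. For small $\epsilon$, we have $k/K-1=\mathcal O(\epsilon K^2)$ and $p/P-1=\mathcal O(\epsilon K^3)$, with $q$-derivatives of order $\epsilon$.

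The remaining square and the integrand of Eq. (12) are therefore $\mathcal O(\epsilon^2f^2)$, and $\int f^2dx=\mathcal O(\hat\sigma_h)$. Since $\mathcal M-\mathcal D=\hat\sigma_h-\Delta$, we obtain

$$
\hat\sigma_3=\hat\sigma_h-\Delta+\mathcal O(\epsilon^2\hat\sigma_h).
$$

## Appendix C. Elementary profiles

Let $C=(1+x^2)^{-1/2}$. The integrals of $C^4$, $C^6$, $C^8$ and $C^{10}$ over the real line are $\pi/2$, $3\pi/8$, $5\pi/16$ and $35\pi/128$. In particular,

$$
\int dx\,(sC^2-tC^4)^2=\frac\pi{16}F(s,t).
$$

**Lower bound.** Take $P=\sqrt2\cos\psi$, $Q=\sqrt2\sin\psi$ and $K=bC$, with $\psi=\frac12\arctan x$. Eq. (11) gives

$$
\eta=-\tfrac54C^4,\qquad \zeta=C^3,\qquad \nu=\left(2+\frac\omega b\right)C^2-\left(3-\frac{5a}4\right)C^4 .
$$

This reference is admissible, and $\mathcal M=\pi(5-4\omega b)/16$. The quantity $\mathcal D$ is $\pi/64$ times the expression inside the square brackets of Eq. (15). Eq. (13) now gives Eq. (15).

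**Upper bound.** Take $q=xC$, $k=bC^2$ and $p^2=q^2+\beta C^2$. Then

$$
S=-\left(1-\frac\beta2\right)C^2+ab^2C^4,\qquad U=\left(\frac\beta4-\omega b\right)C^2 ,
$$

so $\mathcal V$ is $\pi/64$ times the first bracket of Eq. (16). The gradient energy is

$$
\mathcal G=\frac14\int dx\,C^6\left[1+\frac{(1-\beta)^2q^2}{p^2}+8b^2q^2\right].
$$

Since $q^2+C^2=1$, convexity gives $1/p^2\le q^2+C^2/\beta$. Hence $\mathcal G$ is at most $3\pi/32$ times the second bracket. Eq. (5) now gives Eq. (16).

## References

1. D. Ringe, *Constraining particle physics models with gravitational waves from the early universe*, Ph.D. thesis, IIT Indore, arXiv:2512.20160.
2. D. Ringe, Phys. Rev. D 111 (2025) 015026, arXiv:2407.14075.
3. G. Agazie et al. (NANOGrav), Astrophys. J. Lett. 951 (2023) L8.
4. A. Afzal et al. (NANOGrav), Astrophys. J. Lett. 951 (2023) L11.
5. R. Z. Ferreira, A. Notari, O. Pujolàs and F. Rompineve, JCAP 02 (2023) 001, arXiv:2204.04228.
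6. U. A. Yajnik, H. Widyan, D. Choudhury, S. Mahajan and A. Mukherjee, arXiv:hep-ph/9812406.
7. D. Borah and A. Dasgupta, arXiv:2205.12220.
8. Z. A. Borboruah and U. A. Yajnik, arXiv:2212.05829.
9. V. Bernard, S. Descotes-Genon and L. Vale Silva, JHEP 09 (2020) 088.
10. S. Karmakar, J. More, A. K. Pradhan and S. Uma Sankar, JHEP 03 (2023) 168.
11. S. Karmakar and D. Ringe, Phys. Rev. D 109 (2024) 075034, arXiv:2309.12023.
12. N. Craig, I. Garcia Garcia, G. Koszegi and A. McCune, arXiv:2012.13416.
13. B. Van Schaeybroeck, Phys. Rev. A 78 (2008) 023624, arXiv:0805.2512.
14. S. Alama, L. Bronsard, A. Contreras and D. Pelinovsky, arXiv:1309.1222.
15. H. Brezis and L. Oswald, Nonlinear Anal. 10 (1986) 55.
16. A. Contreras, D. E. Pelinovsky and V. Slastikov, arXiv:2110.00422.
17. A. Aravind, D. Lorshbough and S. Paban, arXiv:1401.1230; R. Sato and M. Takimoto, arXiv:1707.01099.
18. S. Guan and Y. Cheng, arXiv:2609.19590.
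19. A. Notari, F. Rompineve and F. Torrentí, JCAP 07 (2025) 049, arXiv:2504.03636; D. Barbini, A. Notari, O. Pujolàs, F. Rompineve and F. Torrentí, arXiv:2607.18107.
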